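\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\begin{center}
{\bf\Large Time-dependent generalized Gibbs ensembles for the XY chain with weak local dissipation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the infinite XY spin chain, including the XX and transverse Ising chains, perturbed by an arbitrary translation invariant finite range Lindblad generator of strength $\eps$. Started from a smooth, nondegenerate generalized Gibbs ensemble, the state at time $\tau/\eps$ is shown to converge, for every $\tau$, to a generalized Gibbs ensemble solving a nonlinear kinetic equation. For slowly varying initial states we derive generalized hydrodynamics with a collision term. As an application, the loss equation for lattice hard-core bosons is justified.
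\end{abstract}

\section{Introduction and summary of main results}\label{s1}

The equilibria of an integrable quantum chain are generalized Gibbs ensembles (GGEs), with one parameter for each conserved quantity. A weak coupling to an environment makes these quantities drift. Lange, Lenar\v{c}i\v{c} and Rosch \cite[eq.~(5)]{LLR} conjectured that, under a Lindblad perturbation of strength $\eps\to0$, the state at time $\tau/\eps$ converges locally to a GGE whose parameters solve a closed rate equation. They also raised the problem of parameters that vary in space. This \emph{time-dependent GGE} hypothesis is now widely used (see \cite{BDV,BDD,Ma,Ri,UL}) and has been tested numerically \cite{Lu,UL}. We prove it for the XY chain with arbitrary local dissipation, when the initial state is a GGE.

The Hamiltonian and its dispersion relation are
\[
H=-\sum_{x\in\Z}\Big(\tfrac{1+\eta}2\sigma^1_x\sigma^1_{x+1}+\tfrac{1-\eta}2\sigma^2_x\sigma^2_{x+1}+\lambda\sigma^3_x\Big),
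\qquad e(k)=2\sqrt{(\lambda-\cos k)^2+\eta^2\sin^2k}.
\]
We assume that $e$ is not constant, which excludes only the classical case $\lambda=0$, $|\eta|=1$. Let $W=W^*$ and $L_1,\dots,L_n$ be any local operators, and write $T_x$ for translation. Put
\[
D_0(A)=\sum_jL_j^*AL_j-M^*A-AM,\qquad M=\tfrac12\sum_jL_j^*L_j+iW,
\]
$D_x=T_xD_0T_{-x}$ and $\cD=\sum_xD_x$. States evolve by $\omega^\eps_t=\omega^\eps_0\circ\exp t\big(i[H,\cdot]+\eps\cD\big)$.

For $a=(x,\alpha)\in\Z\times\{1,2\}$ let $\gamma_a=(\prod_{y<x}\sigma^3_y)\sigma_x^\alpha$ be the Jordan--Wigner operators. A product of an even number of them is a local operator. Call a matrix $A=(A_{ab})$ \emph{skew} if $A=A^*=-A^T$, and write $\hat A=\frac14\sum A_{ab}\gamma_a\gamma_b$. Then $H=\hat h$ for a skew matrix $h$. A translation invariant matrix has $2\times2$ blocks $A_r$ between sites $x$ and $x+r$, and symbol $A(k)=\sum_rA_re^{ikr}$.

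The covariance of a state $\omega$ is the skew matrix $(G_\omega)_{ab}=\omega(\gamma_a\gamma_b)-\delta_{ab}$. Each skew $G$ with $\|G\|\le1$ is the covariance of a \emph{Pfaffian} (or quasi-free) state $\omega_G$, defined by
\[
\omega_G(\gamma_{a_1}\cdots\gamma_{a_{2m}})=\Pf\,(G_{a_ia_j}:i<j)\qquad\text{for distinct }a_i,
\]
and vanishing on operators that are odd under rotation by $\pi$ about the third axis.

Let $\cG$ be the space of bounded translation invariant skew matrices commuting with $h$. Call $G\in\cG$ \emph{regular} if its symbol is smooth and $\|G\|<1$. Then $\omega_G$ is the GGE with density proportional to $e^{-\hat K}$, where $K=2\operatorname{artanh}G$. Thermal states at positive temperature are examples. The kinetic equation, with a macroscopic position $u\in\R/\Z$, is
\begin{equation}\label{kin}
\partial_\tau G+v\,\partial_uG=\Pi\,\cC(G),\qquad \cC(G)_{ab}=\omega_G\big(\cD(\gamma_a\gamma_b)\big).
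\end{equation}
Here $\Pi A=\frac12(A+hAh/e^2)$ projects symbols onto those commuting with $h(k)$, and $v=\Pi h'(k)$ is the group velocity.

For a finite interval $\Lambda$ let $K_\Lambda$ be the restriction of $K$, and let $\mu_\Lambda=e^{-\hat K_\Lambda}/Z_\Lambda$. For periodic $\omega$ and $K$ define the specific relative entropy
\[
\cH(\omega|K)=\lim_{|\Lambda|\to\infty}|\Lambda|^{-1}S(\omega_\Lambda\|\mu_\Lambda).
\]
When $G$ is regular and $K=2\operatorname{artanh}G$ we also write this as $\cH(\omega|G)$.

\begin{Theorem}\label{T1}
Let $G(0)$ be regular. Then $\partial_\tau G=\Pi\,\cC(G)$ has a unique smooth solution, which exists and is regular for all $\tau\ge0$. If $\omega_0^\eps=\omega_{G(0)}$, then for every $\tau_0<\infty$ and every local operator $A$,
\[
\sup_{\tau\le\tau_0}\cH\big(\omega^\eps_{\tau/\eps}\big|G(\tau)\big)\to0
\quad\text{and}\quad
\sup_{\tau\le\tau_0}\big|\omega^\eps_{\tau/\eps}(A)-\omega_{G(\tau)}(A)\big|\to0
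\qquad\text{as }\eps\to0.
\]
\end{Theorem}

The convergence is a special case of a hydrodynamic limit. Given a smooth profile $G(\tau,u)$ with regular values, let $K^\eps(\tau)$ be the skew matrix whose block between sites $x$ and $y$ is $K_{y-x}(\tau,\eps(x+y)/2)$.

\begin{Theorem}\label{T2}
Every smooth profile $G(0,u)$ with regular values starts a unique smooth regular solution of (\ref{kin}) for a positive time. Let $[0,\tau_0]$ be any interval on which this solution exists. Let $\eps\to0$ with $1/\eps$ an integer, and let $\omega^\eps_0$ be states of period $1/\eps$ with $\cH(\omega_0^\eps|K^\eps(0))\to0$. Then, uniformly in $\tau\le\tau_0$, we have $\cH(\omega^\eps_{\tau/\eps}|K^\eps(\tau))\to0$ and
\[
\eps\sum_{x=1}^{1/\eps}\phi(\eps x)\,\omega^\eps_{\tau/\eps}(T_xA)\to\int_0^1\phi(u)\,\omega_{G(\tau,u)}(A)\,du
\]
for every local $A$ and continuous $\phi$.
\end{Theorem}

Both theorems rest on a fact about the unperturbed chain. Call a state \emph{stationary} if it is invariant under translations and under the XY dynamics. Call an operator $V$ \emph{almost local} if, for every $m$, it lies within $O(R^{-m})$ of an operator supported in $[-R,R]$.

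\begin{Theorem}\label{T3}
Let $G$ be regular, let $V$ be almost local, and let $\ell_V$ be the derivative at $G$ of the map $G'\mapsto\omega_{G'}(V)$. Then every stationary state $\omega$ satisfies
\[
\big|\omega(V)-\omega_G(V)-\ell_V(G_\omega-G)\big|\le C\,\cH(\omega|G).
\]
The constant depends only on $\|G\|$, $\|V\|$ and the decay bounds for $V$.
\end{Theorem}

To prove this we show that the moments of each ergodic component of $\omega$ satisfy a closed recursion, whose only solution is a Pfaffian. We then apply Theorem \ref{T3} to the density of entropy production. Equation (\ref{kin}) is exactly the condition for the linear term to vanish, and Gronwall's inequality completes the argument.

The conjecture in \cite{LLR} is broader than what we prove. We do not treat interacting integrable chains, quenches from states at positive relative entropy from their GGE, or the limit $t\to\infty$ at fixed $\eps$.

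\subsection{Relation to loss equations and to earlier work}

A local spin flip contains an infinite Jordan--Wigner string. The perturbation is therefore neither quadratic nor local in the fermions, and $\cC$ loses a derivative in $k$. The simplest example is the gas of hard-core bosons with one-body loss, for which $\eta=0$, $W=0$ and $L_1=\sigma_0^-$. Write $c_x=(\prod_{y<x}\sigma_y^3)\sigma_x^-$. Theorem \ref{T1} and the computation in section \ref{s4.3} give the following.

\begin{Corollary}
Start this gas in a GGE with a smooth momentum distribution $0<n(k)<1$. Then $\omega^\eps_{\tau/\eps}(c_0^*c_r)\to q_r(\tau)$ for all $\tau\ge0$ and $r\ge0$, where
\[
\partial_\tau q_r=-q_r-2\sum_{y=1}^{r-1}\big(q_0q_r-q_yq_{r-y}\big).
\]
\end{Corollary}

Equations of this type were derived under the GGE hypothesis in \cite{BDD} for the continuum gas, and in \cite{Lu,Ri} on the lattice. As far as we know, published justifications of the hypothesis for infinite chains are confined to cases where the dissipative dynamics can itself be solved. The classical averaging theory \cite{Da} applies to a fixed finite chain.

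We use the relative entropy method of Yau \cite{Y} and Olla, Varadhan and Yau \cite{OVY}. Nachtergaele and Yau \cite{NY} applied it to quantum dynamics, assuming a classification of the stationary states. Theorem \ref{T3} takes the place of such an assumption. Relaxation of free fermions to quasi-free states under clustering hypotheses is proved in \cite{GEF,LR}. We cannot use those results, because correlations at time $\tau/\eps$ may extend over distances of order $1/\eps$.

\section{Brief review of some facts for the XY chain}\label{s2}

\subsection{Fermions and dynamics}\label{s2.1}

The $\gamma_a$ satisfy $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. The even part of the Clifford algebra they generate coincides with the even part of the spin algebra $\cA$ (see \cite{Ar84}). For $B(f)=\sum f_a\gamma_a$ we have
\[
[\hat A,B(f)]=B(Af),\qquad [\hat A,\hat A']=\widehat{[A,A']}.
\]
So the XY dynamics sends $B(f)$ to $B(e^{ith}f)$, and $G_\omega\in\cG$ for stationary $\omega$.

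The symbol $h(k)$ is Hermitian and off-diagonal, with upper entry $2i(\lambda-\cos k+i\eta\sin k)$. Near a zero $k_0$ of $e$ we can write $h(k)=(k-k_0)^m\tilde h(k)$ with $\tilde h(k_0)\ne0$. Hence $\Pi$ is smooth in $k$ for all parameters. At each $k$ it is the orthogonal projection onto a commutative algebra of $2\times2$ matrices.

Let $\hat A_0$ be the part of the sum $\hat A$ in which $a$ lies at site $0$. For translation invariant $\omega$ and skew $A$,
\[
\omega(\hat A_0)=-\langle A,G_\omega\rangle,\qquad\text{where }\langle A,A'\rangle=\frac1{8\pi}\int_0^{2\pi}\tr A(k)A'(k)\,dk.
\]

The finite volume evolutions of a local operator converge in norm to the infinite volume evolution, uniformly on bounded time intervals \cite{NVZ}. For $\eps=0$ the local operators form a core for the generator \cite[Theorem 6.2.4]{BR}.

We also use the ergodic decomposition \cite[section 4.3]{BR} for a group $\mathbb G=2\Z\times t_0\Z$ of space-time translations $\alpha_g$. Every invariant state on $\cA$ is a mixture of extremal invariant states. In an extremal state, $g\mapsto\omega(E^*\alpha_gF)$ is the Fourier transform of a finite measure on the dual group, whose atom at $0$ equals $\omega(E^*)\omega(F)$.

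\subsection{Entropy}\label{s2.2}

On states of period $p$, the specific entropy $s(\omega)$ is affine and upper semicontinuous, so it commutes with mixtures \cite[section 6.2]{BR}. By subadditivity,
\begin{equation}\label{subadd}
s(\omega)\le\frac1p\sum_{x=1}^p\frac1nS(\omega_{(x,x+n]})\qquad\text{for all }n.
\end{equation}
If $K$ decays rapidly away from the diagonal, cutting an interval in two changes $\hat K_\Lambda$, and hence $\log Z_\Lambda$, by $O(1)$. For regular $G$ and translation invariant $\omega$ this gives
\begin{equation}\label{Hformula}
\cH(\omega|G)=-s(\omega)+\omega(\hat K_0)+P(K),\qquad
P(K)=\frac1{4\pi}\int_0^{2\pi}\tr\log\big(2\cosh(K(k)/2)\big)\,dk.
\end{equation}
The derivative of $P$ in the direction $Q$ is $\langle Q,G\rangle$.

Relative entropy decreases under Lindblad evolutions \cite{Li}. We write $\log'_\mu$ for the derivative of the logarithm at a positive matrix $\mu$. It is symmetric for the trace pairing, and
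\begin{equation}\label{dlog}
\log'_\mu(Y)=\int_\R\beta(s)\,\mu^{-z}Y\mu^{-\bar z}\,ds,\qquad z=\frac{1+is}2,\qquad\beta(s)=\frac{\pi}{4\cosh^2(\pi s/2)}.
\end{equation}
This formula (see \cite{SBT}) can be checked in an eigenbasis of $\mu$, since $\beta$ has Fourier transform $\xi/\sinh\xi$.

\section{Proofs}\label{s3}

\subsection{Review of Pfaffian states}\label{s3.1}

Let $\partial_aX$ be half the graded commutator of $\gamma_a$ with $X$. It removes $\gamma_a$ from a monomial, with a sign, and $\|\partial_aX\|\le\|X\|$. Expanding a Pfaffian along its first row gives
\begin{equation}\label{row}
\omega(\gamma_cX)=\sum_a\omega(\gamma_c\gamma_a)\,\omega(\partial_aX)\qquad\text{for odd polynomials }X\text{ in the }\gamma_a.
\end{equation}
Conversely, by induction on the degree, (\ref{row}) forces the even moments of $\omega$ to be Pfaffians.

For even $V$ the derivative of $\omega_G(V)$ in $G_{ab}$, $a<b$, is $\omega_G(\partial_b\partial_aV)$. So all partial derivatives are bounded by $\|V\|$ on the convex set of covariances. If $V$ is supported in an interval $I$, then
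\begin{equation}\label{taylor}
\big|\omega_{G'}(V)-\omega_G(V)-\ell_V(G'-G)\big|\le C|I|^2\,\|V\|\,\|(G'-G)_I\|_{HS}^2.
\end{equation}

If $O$ is an odd product of Pauli matrices, then $O\,T_xO$ is, up to a phase, a product of the $\gamma_a$ over a set $J$. This set consists of the indices at sites $0,\dots,x$, with boundedly many changes. Since $\Pf^2=\det$, the arithmetic-geometric mean inequality gives
\begin{equation}\label{odd}
|\omega_{G'}(O\,T_xO)|\le\big(\|G'_J\|_{HS}^2/|J|\big)^{|J|/4}.
\end{equation}

The next lemma is standard in substance. See \cite{JPS} for a result close to part (ii).

\begin{Lemma}\label{ent}
Let $G$ be regular.

(i) If $\omega$ has period $2$ and $d(\omega)^2=\lim|\Lambda|^{-1}\|(G_\omega-G)_\Lambda\|_{HS}^2$, then $\cH(\omega|G)\ge d(\omega)^2/8$.

(ii) A translation invariant state $\omega$ has $\cH(\omega|G)=0$ if and only if $\omega=\omega_G$.
\end{Lemma}

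\noindent\textbf{Proof.}
The state $\mu_\Lambda$ is Pfaffian with covariance $G^\Lambda=\tanh(K_\Lambda/2)$. We have $\|G^\Lambda\|\le\|G\|$, and approximating $\tanh$ by polynomials shows that $\|G^\Lambda-G_\Lambda\|^2_{HS}=o(|\Lambda|)$.

Among states on $\Lambda$ with covariance $G'$, the Pfaffian state has the largest entropy. Hence
\[
S(\omega_\Lambda\|\mu_\Lambda)\ge\tr\big[\psi(G')-\psi(G^\Lambda)-\psi'(G^\Lambda)(G'-G^\Lambda)\big],\qquad
\psi(g)=\tfrac{1+g}2\log\tfrac{1+g}2,
\]
where $G'=(G_\omega)_\Lambda$, with equality for Pfaffian $\omega$. As $\psi''\ge\frac14$, Klein's inequality gives (i). As $\psi''$ is bounded on $[-\|G\|,\|G\|]$, it also gives $\cH(\omega_G|G)=0$.

Now suppose $\cH(\omega|G)=0$. By (\ref{subadd}) and the $O(1)$ bound on boundary terms, $S(\omega_\Lambda\|\mu_\Lambda)\le C$. Let $A$ be local and self-adjoint, and let $\bar A$ be the average of its translates in $\Lambda$. Under $\mu_\Lambda$ the mean of $\bar A$ tends to $\omega_G(A)$ and its variance tends to $0$. For the even part of $A$ this holds because the rows of $G^\Lambda$ are bounded in $\ell^2$, and for the odd part it follows from (\ref{odd}). If $E$ is the spectral projection onto $|\bar A-\omega_G(A)|>\delta$, then $\omega(E)\log(1/\mu_\Lambda(E))\le C+\log2$. So $\omega(E)\to0$, and $\omega(A)=\omega_G(A)$. \hfill$\Box$

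\subsection{Proof of Theorem \ref{T3}, the bound for stationary states}\label{s3.2}

We need two elementary properties of the dispersion relation, checked in section \ref{s4.1}.
\begin{itemize}
\item[(a)] There is $\nu_0>0$ with the following property. If $\pm e(k+q)\pm e(k)=\nu$ on a set of $k$ of positive measure, for some choice of signs, then $q\in\pi\Z$ and $\nu\in\nu_0\Z$.
\item[(b)] $\sup_{a,b}|(e^{ith})_{ab}|\to0$ as $t\to\infty$.
\end{itemize}
Take $t_0=2\pi/\nu_0$, so that the dual of $\mathbb G$ is $(\R/\pi\Z)\times(\R/\nu_0\Z)$.

\begin{Lemma}\label{pf}
Every extremal $\mathbb G$-invariant state $\omega$ agrees with a Pfaffian state on even operators.
\end{Lemma}

\noindent\textbf{Proof.}
Extend the even part of $\omega$ to an even state on the Clifford algebra. The group acts by $\alpha_gB(f)=B(U_gf)$, where $U_{(x,t)}$ is $e^{ith}$ composed with translation by $x$. Give the odd elements the inner product $\omega(\{X^*,Y\})$. Then $\mathbb G$ acts unitarily. Each $\gamma_c$ has spectral support in the set $\Sigma$, the image of $\{(k,\pm e(k))\}$ in the dual group.

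Let $X$ be an odd polynomial with $\omega(\partial_aX)=0$ for all $a$. We claim that its spectral measure $m_X$ gives no mass to $\Sigma$.

For odd $r$,
\[
\{X^*,B(f_1)\cdots B(f_r)\}=\sum_l(-1)^{l-1}B(f_1)\cdots B(f_{l-1})\,\{X^*,B(f_l)\}\,B(f_{l+1})\cdots B(f_r),
\]
and $\{X^*,B(f)\}=2\sum_af_a(\partial_aX)^*$. Apply this to the monomials of $\alpha_gX$, and commute the even factors $(\partial_aX)^*$ to the left. This yields
\begin{equation}\label{anti}
\hat m_X(g)=\omega(\{X^*,\alpha_gX\})=2\sum_{a,b}(U_g)_{ab}\,\omega\big((\partial_aX)^*\alpha_g(\partial_bX)\big)+O\big(\zeta(g)^2\big),
\end{equation}
where $\zeta(g)$ is the maximum of $|(U_g)_{ab}|$ over the finitely many indices occurring in $X$.

The main term in (\ref{anti}) is the Fourier transform of a finite sum of convolutions $m_1*m_2$. Here $m_1$ is carried by the curves $(k,\pm e(k))$ and is absolutely continuous in $k$. By extremality and the assumption on $X$, the measure $m_2$ has no atom at $0$. By (a), a translate of $\Sigma$ by a nonzero element of the dual group is null for $|m_1|$. So $|m_1*m_2|(\Sigma)=0$.

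To handle the error term, define $w_t(x)$ for $x\in2\Z$ by
\[
\sum_xw_t(x)e^{iqx}=\cos(te(q))+\cos(te(q+\pi)).
\]
The right hand side is smooth, so $w_t\in\ell^1$, and $\|w_t\|_2\le2$. For any finite measure $m$ on the dual group, dominated convergence gives
\[
\lim_{n\to\infty}\frac1n\sum_{j=1}^n\sum_xw_{jt_0}(x)\,\hat m(x,jt_0)=\int\chi\,dm,
\qquad\text{where }\tfrac12\mathbf 1_\Sigma\le\chi\le2\cdot\mathbf 1_\Sigma.
\]
Apply this average to (\ref{anti}). The main term contributes $0$. So does the error term, since by (b)
\[
\sum_x|w_t(x)|\,\zeta(x,t)^2\le2\,\|\zeta(\cdot,t)\|_2\,\|\zeta(\cdot,t)\|_\infty\to0.
\]
Hence $m_X(\Sigma)=0$, as claimed.

The form $\omega(Y^*X)$ is bounded for our inner product and is $\mathbb G$-invariant. It is therefore given by an operator commuting with the spectral projections, and so $\omega(\gamma_cX)=0$. For a general odd polynomial $X$, apply this to $X-\sum_a\omega(\partial_aX)\gamma_a$. The result is the recursion (\ref{row}). \hfill$\Box$

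\medskip
Now decompose a stationary state $\omega$ into extremal $\mathbb G$-invariant states $\omega'$. Fix one of these, with covariance $G'$, and let $d=d(\omega')$. By periodicity $\|(G'-G)_I\|_{HS}^2\le(|I|+2)d^2$. Write $V$ as a sum of operators supported in $[-R,R]$, with rapidly decreasing norms, and sum (\ref{taylor}). This gives
\[
\big|\omega_{G'}(V)-\omega_G(V)-\ell_V(G'-G)\big|\le Cd^2.
\]

By Lemma \ref{pf}, the states $\omega'$ and $\omega_{G'}$ can differ only on odd operators. If $d<1-\|G\|$, then $\limsup\|G'_J\|_{HS}^2/|J|<1$ in (\ref{odd}). For an odd product $O$ of Pauli matrices we then have
\[
|\omega'(O)|^2\le n^{-2}\sum_{i,j=1}^n\omega_{G'}(T_{2i}O\,T_{2j}O)\to0,
\]
so $\omega'=\omega_{G'}$. If $d\ge1-\|G\|$, then $|\omega'(V)-\omega_{G'}(V)|\le2\|V\|\le Cd^2$. In both cases Lemma \ref{ent}(i) gives
\[
\big|\omega'(V)-\omega_G(V)-\ell_V(G'-G)\big|\le C\,\cH(\omega'|G).
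\]
Integrating over $\omega'$ proves Theorem \ref{T3}.

\subsection{Proof of Theorem \ref{T2}, the hydrodynamic limit}\label{s3.3}

Local existence and uniqueness for (\ref{kin}) are shown in section \ref{s4.3}.

For a skew matrix $K$ write $\varphi_z(O)=e^{z\hat K}Oe^{-z\hat K}$. With $z$ and $\beta$ as in (\ref{dlog}), define
\[
V_x[K]=\int_\R\beta(s)\Big(\sum_j\varphi_z(T_xL_j)\varphi_z(T_xL_j)^*-\varphi_z(T_xM)-\varphi_z(T_xM)^*\Big)ds.
\]
In finite volume, (\ref{dlog}) shows that $V_x[K_\Lambda]=\log'_{\mu_\Lambda}(D_x^*\mu_\Lambda)$. The following lemma, proved in section \ref{s4.2}, controls the Jordan--Wigner strings.

\begin{Lemma}\label{loc}
Suppose the entries of $K$ between sites $x$ and $y$ are bounded by $c_m(1+|x-y|)^{-m}$ for all $m$. Then $V_0[K]$ is well defined and almost local, with bounds depending only on $(c_m)$. If such matrices converge entrywise, with the same $(c_m)$, then $V_0[K]$ converges in norm.
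\end{Lemma}

\noindent\textbf{Step 1: entropy production.}
Let $\rho_t$ be the evolution, in a finite interval $\Lambda$, of the restriction of $\omega_0^\eps$. Let $\mu_t$ be the Gibbs state for $K=K^\eps(\eps t)_\Lambda$. We may take $\rho_0$ of full rank, and remove this assumption by continuity after integrating in $t$.

Differentiating $S(e^{\theta\cD^*}\rho\|e^{\theta\cD^*}\mu)\le S(\rho\|\mu)$ at $\theta=0$ gives
\[
\partial_\theta S(e^{\theta\cD^*}\rho\|\mu)\big|_{\theta=0}\le\tr\rho\log'_\mu(\cD^*\mu).
\]
Therefore
\begin{equation}\label{prod}
\frac d{dt}S(\rho_t\|\mu_t)\le\tr\rho_t\Big(i[H_\Lambda,\hat K]+\eps\,\partial_\tau\hat K+\eps\sum_xV_x[K]\Big)+\frac d{dt}\log Z_\Lambda.
\end{equation}

We approximate each term. Since $K(\tau,u)$ commutes with $h$, Taylor's formula shows that $i[h,K^\eps]$ has local symbol $\frac\eps2\{h',\partial_uK\}$. The error is $O(\eps^2)$ and decays rapidly away from the diagonal. Restriction to $\Lambda$ adds boundary terms of norm $O(1)$. By Lemma \ref{loc} and compactness, $V_x[K^\eps(\tau)_\Lambda]-T_xV_0[K(\tau,\eps x)]$ tends to $0$ uniformly, as $\eps\to0$ and the distance from $x$ to $\Lambda^c$ tends to infinity. Cutting $\Lambda$ into long blocks of fixed length gives
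\[
\lim|\Lambda|^{-1}\log Z_\Lambda=\int_0^1P(K(\tau,u))\,du+o(1)\qquad\text{as }\eps\to0.
\]

Put
\[
A=\partial_\tau K+\tfrac12\{h',\partial_uK\},\qquad F(\tau,u)=V_0[K]+\hat A_0+\langle A,G\rangle,
\]
with all symbols evaluated at $(\tau,u)$. We have $\frac12\tr(\{h',\partial_uK\}G)=2\,\partial_u\tr\big(h'\log\cosh(K/2)\big)$, and so $\int\langle A,G\rangle\,du=\partial_\tau\int P(K)\,du$.

Integrate (\ref{prod}) up to $t=\tau/\eps$, divide by $|\Lambda|$, and let $|\Lambda|\to\infty$. Local convergence and subadditivity give $\limsup|\Lambda|^{-1}S(\rho_t)\le s(\omega_t^\eps)$. Writing $\cH^\eps(\tau)=\cH(\omega^\eps_{\tau/\eps}|K^\eps(\tau))$, we obtain
\begin{equation}\label{main}
\cH^\eps(\tau)\le\cH^\eps(0)+\int_0^\tau\eps\sum_{x=1}^{1/\eps}\omega^\eps_{\sigma/\eps}\big(T_xF(\sigma,\eps x)\big)\,d\sigma+o(1),
\end{equation}
uniformly in $\tau\le\tau_0$.

\medskip\noindent\textbf{Step 2: the constant and linear terms vanish.}
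Fix $(\tau,u)$, and let $V=V_0[K]$. For smooth $Q\in\cG$ let $\mu_\theta$ be the Gibbs state for $(K+\theta Q)_\Lambda$, with $\mu=\mu_0$. Set
\[
\Phi_\Lambda(\theta)=|\Lambda|^{-1}\tr\mu_\theta\log'_\mu(\cD^*\mu).
\]
We have $\log'_\mu(\mu)=1$, and $\log'_\mu(\partial_\theta\mu_\theta|_{\theta=0})$ equals $-\hat Q_\Lambda$ plus a constant. By the symmetry of $\log'_\mu$,
\[
\Phi_\Lambda(0)=0,\qquad\Phi_\Lambda'(0)=-|\Lambda|^{-1}\tr\mu\,\cD(\hat Q_\Lambda)\to\langle Q,\cC(G)\rangle.
\]
By (\ref{taylor}) and Lemma \ref{loc}, $\Phi_\Lambda(\theta)=\theta\Phi'_\Lambda(0)+O(\theta^2)$ uniformly in $\Lambda$. Letting $|\Lambda|\to\infty$ gives
\[
\omega_{\tanh((K+\theta Q)/2)}(V)=\theta\langle Q,\cC(G)\rangle+O(\theta^2).
\]
Let $\Xi=2(1-G^2)^{-1}$. As $K$ and $Q$ commute, we conclude that
\[
\omega_G(V)=0,\qquad\ell_V(\Delta)=\langle\Xi\Delta,\cC(G)\rangle
\]
for smooth $\Delta\in\cG$. Both sides of the second identity are continuous in the $L^2$ norm of the symbol, so it holds for all $\Delta\in\cG$.

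By the kinetic equation, $\Pi A=\Xi(\partial_\tau G+v\,\partial_uG)=\Xi\,\Pi\,\cC(G)$. Hence $\omega_G(F)=0$, and $\ell_F(\Delta)=\ell_V(\Delta)-\langle A,\Delta\rangle=0$ for $\Delta\in\cG$. Theorem \ref{T3} now gives
\begin{equation}\label{static}
\omega\big(F(\tau,u)\big)\le C\,\cH\big(\omega\big|G(\tau,u)\big)\qquad\text{for all stationary }\omega,
\end{equation}
with $C$ independent of $(\tau,u)$.

\medskip\noindent\textbf{Step 3: averaging.}
Let $f(\tau)=\limsup_{\eps\to0}\sup_{\sigma\le\tau}\cH^\eps(\sigma)$, which is bounded. Choose a sequence $\eps\to0$ and times $\tau_\eps\to\tau'\le\tau$ with $\cH^\eps(\tau_\eps)\to f(\tau)$.

Divide $[0,\tau']\times\R/\Z$ into rectangles $c$ of diameter at most $\delta$. Let $F_c$ and $G_c$ be the values of $F$ and $G$ at a point of $c$. Let $\omega^{\eps,c}$ be the average of $\omega^\eps_{\sigma/\eps}\circ T_x$ over $(\sigma,\eps x)\in c$. Along a subsequence these converge to translation invariant states $\omega^c$. For local $O$,
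\[
\partial_\sigma\omega^\eps_{\sigma/\eps}(O)=\eps^{-1}\omega^\eps_{\sigma/\eps}(i[H,O])+O(1).
\]
So $\omega^c([H,O])=0$, and $\omega^c$ is stationary.

By (\ref{subadd}) and concavity of the entropy,
\[
\int_0^{\tau'}s(\omega^\eps_{\sigma/\eps})\,d\sigma\le\sum_c|c|\,n^{-1}S\big(\omega^{\eps,c}_{[1,n]}\big)+o(1).
\]
Let $\eps\to0$ and then $n\to\infty$. The energy and pressure terms in $\int\cH^\eps\,d\sigma$ converge to those in (\ref{Hformula}), up to an error $o_\delta(1)$ that vanishes with $\delta$. Thus
\begin{equation}\label{cells}
\sum_c|c|\,\cH(\omega^c|G_c)\le\limsup_{\eps\to0}\int_0^{\tau'}\cH^\eps(\sigma)\,d\sigma+o_\delta(1).
\end{equation}
Since $F$ is norm continuous, (\ref{main}), (\ref{static}) and (\ref{cells}) give
\[
f(\tau)\le\sum_c|c|\,\omega^c(F_c)+o_\delta(1)\le C\int_0^\tau f(\sigma)\,d\sigma+o_\delta(1).
\]
Letting $\delta\to0$, Gronwall's inequality shows that $f=0$.

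Finally, let $O$ be local and $\theta>0$. By Lemma \ref{ent}(ii), lower semicontinuity and compactness, there is $C_\theta$ such that
\[
|\omega(O)-\omega_G(O)|\le\theta+C_\theta\,\cH(\omega|G)
\]
for all translation invariant $\omega$ and all $G=G(\tau,u)$. The argument for (\ref{cells}) also applies to averages over spatial cells at single times $\tau_\eps\to\tau$, and then gives $\sum_c|c|\,\cH(\omega^c|G_c)\le o_\delta(1)$. Letting $\delta\to0$ and then $\theta\to0$ proves the convergence of local observables.

\medskip\noindent\textbf{Remark.} If $G$ does not depend on $u$ and $\omega_0^\eps$ is translation invariant, the spatial averages are trivial. The proof then applies to all $\eps\to0$.

\subsection{Proof of Theorem \ref{T1}, the limit for all times}\label{s3.4}

By the last remark and Lemma \ref{ent}(ii), it remains to show that a homogeneous solution stays regular. Let $|D|$ multiply the block $G_r$ by $|r|$, and let $G_+(k)=\sum_{r>0}G_re^{ikr}$. In section \ref{s4.3} we show that
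\begin{equation}\label{coll}
\cC(G)=-2\kappa(G)\,|D|G+N(G)+N(G)^*,
\end{equation}
where $N(G)$ is a finite sum of terms $\mathsf p$, $\mathsf pG_+\mathsf p'$ and $G_+\mathsf pG_+$. Here $\mathsf p,\mathsf p'$ are matrix trigonometric polynomials. Their coefficients, and the scalar $\kappa(G)$, are polynomials in finitely many entries of $G$. Moreover $\kappa(G)\ge0$ when $\|G\|\le1$.

\medskip\noindent\textbf{Smoothness.}
We have $\Pi|D|G=|D|G+[\Pi,|D|]G$, and the commutator is bounded on each Sobolev space $H^s$. As $\kappa\ge0$, the product estimate in $H^s$ gives, while $\|G\|\le1$,
\[
\partial_\tau\|G\|_{H^s}\le C_s\big(1+\|G_+\|_\infty\big)\big(1+\|G\|_{H^s}\big)\qquad\text{for integers }s\ge1.
\]
We close this with a logarithmic estimate, as in \cite{BKM}. Splitting the Fourier series at $r=n\ge2$ gives $\|G_+\|_\infty\le C\log n+Cn^{-1/2}\|G\|_{H^1}$. Hence $\|G_+\|_\infty\le C\log(2+\|G\|_{H^1})$. It follows that the $H^1$ norm, and then every $H^s$ norm, is bounded on bounded time intervals.

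\medskip\noindent\textbf{The constraint $\|G\|<1$.}
We first claim that if $G$ is smooth, $\|G\|=1$ and $G(k_0)w=-w$ for a unit vector $w$, then
\begin{equation}\label{inward}
w^*\,\cC(G)(k_0)\,w\ge0.
\end{equation}
Take a smooth compactly supported $\phi$ with $\int|\phi|^2=1$. Let $f(x)=n^{-1/2}\phi(x/n)e^{ik_0x}w$ and $B=B(f)$. Then $\omega_G(\cD(B^*B))=f^*\cC(G)f$ converges to the left side of (\ref{inward}) as $n\to\infty$.

The function $w^*(1+G(k))w$ is smooth, nonnegative and zero at $k_0$. Therefore
\[
\omega_G(B^*B)=f^*(1+G)f=O(n^{-2}),\qquad\|(1+G)f\|_2=O(n^{-1}).
\]
Only $O(n)$ of the terms $D_y(B^*B)$ are nonzero. Dropping their positive parts,
\[
\omega_G(D_y(B^*B))\ge-2\,|\omega_G(T_y(M^*)B^*B)|.
\]
Expand the last expectation as a sum over pairings. The terms in which $B$ is paired with $B^*$ are $O(n^{-2})$. Each other term contains a factor $((1+G)\bar f)_a\,((1+G)f)_b$, with $a$ and $b$ at bounded distance from $y$. By Cauchy--Schwarz the sum over $y$ is $O(n^{-1})$. This proves (\ref{inward}).

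Now let $\delta(\tau)=1-\|G(\tau)\|$, which is Lipschitz. Consider a time at which it is differentiable and $\delta\le\frac12$. Since $G(-k)=-G(k)^T$, there are $k_0$ and a unit vector $w$ with $G(k_0)w=-\|G\|w$. We can take $w$ to be a common eigenvector of the range of $\Pi$ at $k_0$. Then
\[
\delta'(\tau)=w^*\,\Pi\,\cC(G)(k_0)\,w=w^*\,\cC(G)(k_0)\,w.
\]
By (\ref{coll}) and the $H^2$ bound, $\|\cC(G)-\cC(G/\|G\|)\|_\infty\le C\delta$. Applying (\ref{inward}) to $G/\|G\|$ gives $\delta'\ge-C\delta$. So $\delta$ is bounded below on bounded time intervals, and the local solution continues for all time. This proves Theorem \ref{T1}.

\section{Appendix}\label{s4}

\subsection{Details for section \ref{s3.2}}\label{s4.1}

Note that $e^2$ is a nonconstant trigonometric polynomial of degree at most two. Suppose the relation in (a) holds. If $\nu=0$, then $e^2(k+q)=e^2(k)$ identically, so $q\in\pi\Z$.

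If $\nu\ne0$, then $p(k)=(e^2(k+q)-e^2(k)-\nu^2)/(2\nu)$ is a real trigonometric polynomial with $p^2=e^2$. So $p=p_0+p_1\cos(k-k_1)$ with $p_1\ne0$, and $p(k+q)=\pm(p(k)+\nu)$. Averaging over $k$ excludes the plus sign. Hence $q\in\pi\Z$ and $\nu=-2p_0$. As $e$ determines $p$ up to sign, we may take $\nu_0=2|p_0|$ if this case occurs, and $\nu_0=1$ otherwise.

For (b), write $e^{ith(k)}=\sum_\pm\frac12(1\pm h/e)e^{\pm ite(k)}$. The functions $e$ and $e''$ have finitely many zeros, since $e^3e''$ is a nonzero trigonometric polynomial. Remove a set of small measure around these zeros. On the remainder, van der Corput's lemma bounds all Fourier coefficients by $O(t^{-1/2})$.

\subsection{Details for section \ref{s3.3}}\label{s4.2}

We prove Lemma \ref{loc}, using expansionals as in \cite{Ar69}. By linearity it suffices to study $\varphi_z(O)$ for a product $O$ of Pauli matrices.

Each $\gamma_a\gamma_b$ is, up to a phase, a product of Pauli matrices supported between the two sites. So it commutes or anticommutes with $O$. Hence $O\hat KO=\hat K+\hat Y$, where $Y_{ab}=-2K_{ab}$ for the anticommuting pairs and $Y_{ab}=0$ otherwise. The entries of $Y$ decay rapidly in the distance of both indices from the origin. For finitely supported $K$ we get
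\[
\varphi_z(O)=O\,\Gamma(z),\qquad\Gamma'(z)=\Gamma(z)\,\hat Y(z),\qquad\Gamma(0)=1,\qquad Y(z)=e^{zK}Ye^{-zK}.
\]
We use these equations as the definition for general $K$.

The iterated commutators of $K$ with the position operator are bounded. By Duhamel's formula, for $|\operatorname{Re}z|\le\frac12$ the entries of $e^{zK}$ between sites $x$ and $y$ are at most $C_m(1+|z|)^m(1+|x-y|)^{-m}$. Let $\mathbb E_R$ be the normalized partial trace onto $[-R,R]$. Then for each $m$ there is $m'$ with
\[
\|\hat Y(z)-\mathbb E_R\hat Y(z)\|\le C_m(1+|z|)^{m'}R^{-m}.
\]

Solve the equation for $\Gamma$ from $0$ to $is/2$, and then from $is/2$ to $(1+is)/2$. On the first segment $\hat Y(z)$ is self-adjoint, so the propagator is unitary. On the second, $\|\hat Y(z)\|=\|\hat Y(\operatorname{Re}z)\|\le C$. The same self-adjointness and bound hold for $\mathbb E_R\hat Y(z)$. Comparing the two equations shows that $\varphi_z(O)$ is bounded, and lies within $C_m(1+|s|)^{m'+1}R^{-m}$ of an operator supported in $[-R,R]$. Since $\beta$ decays exponentially, $V_0[K]$ is almost local.

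Entrywise convergence of $K$, with uniform bounds, implies strong convergence of $e^{zK}$. Dominated convergence then gives norm convergence of $\hat Y(z)$, $\Gamma(z)$ and $V_0[K]$.

\subsection{Details on the kinetic equation}\label{s4.3}

We derive (\ref{coll}). We may assume that $W$ and the $L_j$ are supported in $[0,r_0]$. Let $A=\gamma_a\gamma_b$, with $a$ at site $0$ and $b$ at a site $r>2r_0+2$. Only the terms $D_y(A)$ with $-r_0\le y\le r$ can be nonzero.

For $y\le0$, choose $c$ at site $r_0+1$. Then $D_y(A)=D_y(\gamma_a\gamma_c)\gamma_c\gamma_b$. The even part of this is $X\gamma_b$, for an odd polynomial $X$ independent of $r$. By the Pfaffian expansion, its expectation is a linear combination of entries of finitely many blocks $G_{r-i}$. The case $y\ge r-r_0$ is symmetric. These cases give terms $\mathsf pG_+\mathsf p'$.

For $0<y<r-r_0$, the factor of $A$ on the support of $D_y$ is $\Theta=\prod_{x=y}^{y+r_0}\sigma^3_x$. Hence $D_y(A)=D_y(\Theta)\Theta A$. Since $\Theta$ commutes with even operators on that support and anticommutes with odd ones, the even part of $D_y(\Theta)\Theta$ is $-2T_yE$, where
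\[
E=\sum_j(L_j^{\rm odd})^*L_j^{\rm odd}\ge0.
\]
Put $\kappa=\omega_G(E)$. The Pfaffian expansion shows that the block of expectations $\omega_G(T_y(E)\gamma_a\gamma_b)$ equals
\[
\kappa\,G_r+\sum_{i,j=0}^{r_0}G_{y+i}\,m_{ij}\,G_{r-y-j},
\]
where the $2\times2$ matrices $m_{ij}$ are polynomials in finitely many entries of $G$. Summing over $y$, the first term gives $(r-r_0-1)\kappa G_r$. The second gives convolutions of $G_+$ with itself, with finitely many blocks removed from each factor.

The remaining values of $r\ge0$ contribute a trigonometric polynomial, and $\cC_{-r}=\cC_r^*$. This proves (\ref{coll}).

Local existence follows by the usual energy method in $H^s$, $s\ge3$, in the variables $(u,k)$. Write (\ref{kin}) as
\[
\partial_\tau G=\Pi\big(\mathcal TG+N(G)+N(G)^*\big),\qquad\mathcal T=-\tfrac12\{h',\partial_u\,\cdot\,\}-2\kappa(G(u))\,|D|.
\]
The first part of $\mathcal T$ is antisymmetric in $L^2$, and the second is nonpositive while $\|G\|\le1$. The commutators with $\Pi$ and with derivatives are of lower order. The map $N$ is smooth on $H^s$, because $H^s$ is an algebra on which $G\mapsto G_+$ is bounded. The standard product and commutator estimates therefore give
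\[
\partial_\tau\|G\|_{H^s}\le C_s(\|G\|_{H^3})\big(1+\|G\|_{H^s}\big).
\]

Replace $\mathcal T$ by $S_n\mathcal TS_n$, where $S_n$ truncates the Fourier series. The result is an ordinary differential equation in the space of $\cG$-valued $H^s$ functions, and it obeys the same estimate uniformly in $n$. As $\partial_\tau G$ is then bounded, $\|G\|<1$ persists for a time independent of $n$. Compactness gives a smooth regular solution. The $L^2$ estimate for the difference of two solutions gives uniqueness.

\end{document}
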